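\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\add}{\mathrm{add}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Classifying tight cellular balleans by their covering numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banakh, Protasov, Repov\v s and Slobodianiuk classified homogeneous cellular ordinal balleans by their cofinality and covering numbers. We extend their criterion to balleans that need not have a linearly ordered base. For an infinite regular cardinal $\gamma$ we define $\gamma$-tight balleans and prove that they are exactly the coarse retracts of asymptotic $\gamma$-products of cardinals, with any number of factors. Cellular ordinal balleans of cofinality $\gamma$ are $\gamma$-tight. We attach to a ballean covering numbers $\cov^\flat_\theta$ and $\cov^\sharp_\theta$, $\theta\ge\gamma$, and show that two $\gamma$-tight balleans $X,Y$ with $\cov^\flat_\theta(X)=\cov^\sharp_\theta(X)=\cov^\flat_\theta(Y)=\cov^\sharp_\theta(Y)$ for all $\theta$ are coarsely equivalent, except possibly when $\gamma=\w$ and the common value is $\w$ for some uncountable $\theta$. This exception cannot be removed, and for products we find the additional invariants that it requires. As applications we obtain an asymptotic analogue of Shchepin's characterization of the Cantor cubes $2^\tau$ and a coarse classification of abelian torsion groups of arbitrary cardinality.
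\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with a class of cellular balleans, called tight, in which a well-ordered base of the coarse structure is replaced by a family of commuting equivalence relations. The class contains the cellular ordinal balleans studied by Banakh, Protasov, Repov\v s and Slobodianiuk \cite{BPRS}, and also many non-ordinal balleans, such as uncountable abelian torsion groups. Tight balleans are defined and characterized in Section~\ref{s:tight}. Section~\ref{s:crit} states our main result, Theorem~\ref{main}, which extends both parts of the main theorem of \cite{BPRS} to this class. In Section~\ref{s:homo} it is applied to homogeneous balleans. In Section~\ref{s:cubes} we use it to recognize non-ordinal macro-cubes and to classify some balleans of groups, and we show that its one exceptional case is unavoidable. Sections~\ref{s:retract} and~\ref{s:proof} contain the proofs of the characterization and of the main theorem.

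\section{Tight balleans}\label{s:tight}

We use the terminology of \cite{BPRS}; for background see \cite{PZ}, \cite{Roe}. An {\em entourage} is a reflexive symmetric relation $\e$ on a set $X$, and $B(x,\e)=\{y:(x,y)\in\e\}$ is the {\em $\e$-ball} around $x$. A {\em ballean} is a non-empty set $X$ with a family $\E_X$ of entourages that covers $X\times X$ and in which the composition of any two members lies in a third. We may and do assume that $\E_X$ contains all subentourages of its members. Then $\E_X$ is the {\em coarse structure} of $X$, and its members are called {\em controlled}. A {\em base} is a cofinal subfamily of $\E_X$. A ballean is {\em cellular} if it has a base of equivalence relations, {\em ordinal} if it has a base well-ordered by inclusion, and {\em bounded} if $X\times X\in\E_X$. Its {\em cofinality} is the least size of a base. For unbounded $X$, the least number of controlled entourages whose union is not controlled is denoted by $\add(X)$.

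A map $f\colon X\to Y$ is {\em coarse} if $f\times f$ sends each controlled entourage into a controlled one. A bijection that is coarse in both directions is a {\em coarse isomorphism}. Maps $f,f'\colon X\to Y$ are {\em close} if all pairs $(f(x),f'(x))$ lie in one controlled entourage. We call $X$ a {\em coarse retract} of $Y$ if there are coarse maps $f\colon X\to Y$ and $g\colon Y\to X$ with $g\circ f$ close to the identity. If they can be chosen with $f\circ g$ close to the identity too, then $X$ and $Y$ are {\em coarsely equivalent}. A ballean {\em coarsely embeds} into $Y$ if it is coarsely equivalent to a subballean of $Y$.

Given $\varphi\colon\E_X\to\E_Y$, a relation $\Phi\subset X\times Y$ is {\em $\varphi$-coarse} if $\Phi(x)\times\Phi(x')\subset\varphi(\e)$ whenever $(x,x')\in\e\in\E_X$. It is a {\em coarse equivalence} if it projects onto both $X$ and $Y$ and each of $\Phi,\Phi^{-1}$ is coarse for a suitable function. Such a relation exists exactly when $X$ and $Y$ are coarsely equivalent. A ballean $X$ is {\em homogeneous} \cite{BPRS} if there is a single $\varphi\colon\E_X\to\E_X$ such that each pair of points belongs to a coarse equivalence $\Phi\subset X\times X$ with $\Phi$ and $\Phi^{-1}$ both $\varphi$-coarse.

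Throughout the paper $\gamma$ is an infinite regular cardinal, and a set is called {\em small} if its cardinality is less than $\gamma$. An ordinal is the set of smaller ordinals.

Let $(\e_\alpha)_{\alpha<\tau}$ be equivalence relations on $X$ that {\em commute}, that is, $\e_\alpha\circ\e_\beta=\e_\beta\circ\e_\alpha$ for all $\alpha,\beta$. For a set $A\subset\tau$ let $\e_A$ be the equivalence relation generated by the $\e_\alpha$, $\alpha\in A$. Then $\e_\emptyset$ is the diagonal, $\e_{A\cup B}=\e_A\circ\e_B$, and $\e_A$ is the union of the $\e_F$ over finite $F\subset A$. We write $\e_{<\alpha}$ for $\e_{[0,\alpha)}$ and $\e_{\le\alpha}$ for $\e_{[0,\alpha]}$. Such a sequence is a {\em $\gamma$-filtration} of a ballean $X$ if
\begin{itemize}
\item[(F1)] the relations $\e_J$, for small $J\subset\tau$, form a base of $\E_X$;
\item[(F2)] for each $\alpha<\tau$ there is a small set $s(\alpha)\subset\alpha$ with $\e_\alpha\cap\e_{<\alpha}\subset\e_{s(\alpha)}$.
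\end{itemize}
The length $\tau$ is arbitrary. A ballean with a $\gamma$-filtration is called {\em $\gamma$-tight}; the name is borrowed from tightly filtered Boolean algebras \cite{Ges}. An unbounded $\gamma$-tight ballean has $\add(X)=\gamma$; see Remark~\ref{add}.

The {\em degree} $d_\alpha(x)$ of a filtration is the number of $\e_{<\alpha}$-classes in $B(x,\e_{\le\alpha})$. By commutativity, these are exactly the $\e_{<\alpha}$-classes that meet $B(x,\e_\alpha)$.

\begin{example}\label{ex:ord}
A cellular ordinal ballean of cofinality $\gamma$ has an increasing base $(\e_\alpha)_{\alpha<\gamma}$ of equivalence relations. This base is a $\gamma$-filtration with $s(\alpha)=[0,\alpha)$.
\end{example}

\begin{example}\label{ex:prod}
Let $(\kappa_i)_{i\in I}$ be non-zero cardinals. Their {\em (asymptotic) $\gamma$-product} $\coprod^\gamma_{i\in I}\kappa_i$ is the set of all $x\in\prod_{i\in I}\kappa_i$ with finitely many non-zero coordinates. For $A\subset I$ let $e_A$ be the relation of agreeing outside $A$. The relations $e_J$, for small $J$, are taken as a base. Any well-ordering of $I$ turns $(e_{\{i\}})_{i\in I}$ into a $\gamma$-filtration with $s(i)=\emptyset$.

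The $\gamma$-product of $\tau$ copies of a cardinal $\lambda\ge2$ is the {\em macro-cube} $\lambda^{(\tau)}_\gamma$. The Cantor macro-cube $2^{<\gamma}$ of \cite{BPRS} is $2^{(\gamma)}_\gamma$. For cardinals $\tau>\gamma$ the macro-cube $\lambda^{(\tau)}_\gamma$ is not ordinal.
\end{example}

\begin{example}\label{ex:group}
For a group $G$ let $G_\gamma$ be the ballean on $G$ in which an entourage $\e$ is controlled if the set $\{xy^{-1}:(x,y)\in\e\}$ is small. Suppose that $G$ is covered by small normal subgroups $N_\alpha$, $\alpha<\tau$. The congruences modulo the $N_\alpha$ commute and satisfy (F1). They also satisfy (F2): if $N_{<\alpha}$ is the subgroup generated by the $N_\beta$, $\beta<\alpha$, then each element of the small set $N_\alpha\cap N_{<\alpha}$ lies in a product of finitely many of these $N_\beta$. Hence $G_\gamma$ is $\gamma$-tight, with constant degrees $|N_{\le\alpha}/N_{<\alpha}|$, where $N_{\le\alpha}=N_\alpha N_{<\alpha}$.
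\end{example}

Haydon \cite{Hay} characterized Dugundji spaces, and in particular retracts of Cantor cubes, by well-ordered inverse spectra. The following large scale counterpart of his result is proved in Section~\ref{s:retract}.

\begin{theorem}\label{retract}
An unbounded ballean is $\gamma$-tight if and only if it is a coarse retract of a $\gamma$-product. In particular, for unbounded balleans $\gamma$-tightness is invariant under coarse equivalence.
\end{theorem}

\section{A criterion for coarse equivalence of tight balleans}\label{s:crit}

For an entourage $\rho$ on a ballean $X$, controlled or not, let $\cov_\rho(S)$ be the least number of $\rho$-balls needed to cover $S\subset X$. For an infinite cardinal $\theta$ let $\E_X^{<\theta}$ consist of the unions of non-empty families of fewer than $\theta$ controlled entourages. Define
\begin{align*}
\cov^\sharp_\theta(X)&=\min_{\rho\in\E_X^{<\theta}}\ \sup_{\delta\in\E_X}\big(\sup_{x\in X}\cov_\rho(B(x,\delta))\big)^+,\\
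\cov^\flat_\theta(X)&=\min_{\rho\in\E_X^{<\theta}}\ \sup_{\delta\in\E_X}\big(\min_{x\in X}\cov_\rho(B(x,\delta))\big)^+.
\end{align*}
Clearly $2\le\cov^\flat_\theta(X)\le\cov^\sharp_\theta(X)$, and both numbers equal $2$ once $X\times X\in\E_X^{<\theta}$. Both are non-increasing in $\theta$, so they take only finitely many values. If $X$ is $\gamma$-tight, then $\E_X^{<\gamma}=\E_X$, and for $\theta=\gamma$ we recover the covering numbers $\cov^\sharp(X)$ and $\cov^\flat(X)$ of \cite{BPRS}. The arguments given for those numbers in \cite{BR} and \cite{BPRS} adapt as follows.

\begin{proposition}\label{inv}
Let $X,Y$ be balleans and $\theta$ an infinite cardinal.
\begin{enumerate}
\item If $X$ and $Y$ are coarsely equivalent, then $\cov^\flat_\theta(X)=\cov^\flat_\theta(Y)$ and $\cov^\sharp_\theta(X)=\cov^\sharp_\theta(Y)$.
\item If $X$ coarsely embeds into $Y$, then $\cov^\sharp_\theta(X)\le\cov^\sharp_\theta(Y)$.
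\item If $X$ is homogeneous, then $\cov^\flat_\theta(X)=\cov^\sharp_\theta(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Phi\subset X\times Y$ be a coarse equivalence with $\Phi$ being $\varphi$-coarse and $\Phi^{-1}$ being $\psi$-coarse. For $\rho=\bigcup\A$, where $\A\subset\E_X$ and $0<|\A|<\theta$, put $\rho'=\bigcup_{\e\in\A}\varphi(\e)$. Then $\Phi$ sends each $\rho$-ball into a $\rho'$-ball. For $(x,y)\in\Phi$ and $\delta\in\E_Y$ we have $B(y,\delta)\subset\Phi(B(x,\psi(\delta)))$, whence
$$\cov_{\rho'}(B(y,\delta))\le\cov_\rho(B(x,\psi(\delta))).$$
Since $\Phi$ projects onto $X$ and $Y$, this inequality and symmetry give (1). If $X=Y$ is homogeneous, the inequality holds for all $x,y$ with one function $\varphi=\psi$, which gives (3).

In (2) we may assume that $X\subset Y$. For $\rho\in\E_Y^{<\theta}$ the entourage $\rho'=(\rho\circ\rho)\cap X^2$ belongs to $\E_X^{<\theta}$, and the trace on $X$ of any $\rho$-ball lies in a $\rho'$-ball.
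\end{proof}

Banakh and Zarichnyi \cite{BZ} proved that a cellular ballean with a countable base and $\cov^\flat(X)=\cov^\sharp(X)=\w$ is coarsely equivalent to $2^{<\w}$. Banakh and Repov\v s \cite{BR} treated arbitrary covering numbers, still for a countable base. Theorem~2.2 of \cite{BPRS} covers cellular ordinal balleans $X,Y$ of equal cofinality: $X$ coarsely embeds into $Y$ if $\cov^\sharp(X)\le\cov^\flat(Y)$, and $X,Y$ are coarsely equivalent if all four covering numbers agree. Outside the ordinal class, the closest result we know is due to Protasov and Slobodianiuk \cite{PS}. It says that for uncountable $\gamma$ (regular or not) and abelian groups with $|G|=|H|\ge\gamma$, the balleans $G_\gamma$ and $H_\gamma$ are coarsely isomorphic.

Call a $\gamma$-tight ballean $X$ {\em exceptional} if $\gamma=\w$ and $\cov^\sharp_\theta(X)=\w$ for some uncountable $\theta$. Our main result is the following.

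\begin{theorem}\label{main}
Let $X,Y$ be unbounded $\gamma$-tight balleans.
\begin{enumerate}
\item If $\cov^\sharp_\theta(X)\le\cov^\flat_\theta(Y)$ for all $\theta\ge\gamma$, then $X$ coarsely embeds into $Y$.
\item If $\cov^\flat_\theta(X)=\cov^\sharp_\theta(X)=\cov^\flat_\theta(Y)=\cov^\sharp_\theta(Y)$ for all $\theta\ge\gamma$ and $X$ is not exceptional, then $X$ and $Y$ are coarsely equivalent to each other and to a $\gamma$-product.
\item Suppose in \textup{(2)} that $\kappa=\cov^\sharp_\gamma(X)$ is uncountable and that, in both balleans, $\sup_x|B(x,\e)|<\kappa$ for every controlled $\e$. Then $X$ and $Y$ are coarsely isomorphic.
\end{enumerate}
\end{theorem}

A cellular ordinal ballean of cofinality $\gamma$ is $\gamma$-tight by Example~\ref{ex:ord}. Its covering numbers equal $2$ for all $\theta>\gamma$, so it is not exceptional, and only $\theta=\gamma$ matters in the hypotheses. Thus, apart from the trivial bounded case, \cite[Theorem~2.2]{BPRS} is a special case of Theorem~\ref{main}.

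The proof is postponed to Section~\ref{s:proof}. Of the results quoted above, it uses only the theorem of \cite{BZ}. The next two sections draw consequences.

\section{Classifying homogeneous tight balleans}\label{s:homo}

\begin{theorem}\label{homo}
For an unbounded non-exceptional $\gamma$-tight ballean $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is homogeneous;
\item $\cov^\flat_\theta(X)=\cov^\sharp_\theta(X)$ for all $\theta\ge\gamma$;
\item $X$ is coarsely equivalent to a $\gamma$-product.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{inv} gives $(1)\Ra(2)$, and Theorem~\ref{main} with $Y=X$ gives $(2)\Ra(3)$. For $(3)\Ra(1)$, make each factor of the product a group with neutral element $0$. Translations act transitively and preserve every $e_J$, so the product is homogeneous. Homogeneity is invariant under coarse equivalence by \cite[Proposition~3.1]{BPRS}.
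\end{proof}

In particular, for uncountable $\gamma$ every homogeneous coarse retract of a $\gamma$-product is itself coarsely equivalent to a $\gamma$-product.

\begin{theorem}\label{class}
For unbounded non-exceptional homogeneous $\gamma$-tight balleans $X,Y$ the following are equivalent:
\begin{enumerate}
\item $X$ is coarsely equivalent to $Y$;
\item each of $X,Y$ coarsely embeds into the other;
\item $\cov^\sharp_\theta(X)=\cov^\sharp_\theta(Y)$ for all $\theta\ge\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Proposition~\ref{inv}(2) gives $(2)\Ra(3)$. Proposition~\ref{inv}(3) and Theorem~\ref{main}(2) give $(3)\Ra(1)$.
\end{proof}

A base of commuting equivalence relations is not enough for these results, so (F2) cannot be omitted.

\begin{example}
The homogeneous ballean $Y=2^{<\w}\times2^{<\w_1}$ has a base of commuting equivalence relations $e_{[0,n)}\times e_{[0,\alpha)}$, where $n<\w$ and $\alpha<\w_1$. Its covering numbers equal $\w_1$ for $\theta\le\w_1$ and $2$ for $\theta>\w_1$, as do those of $X=\w^{(\w_1)}_\w$. However, $X$ does not coarsely embed into $Y$. An embedding would send each $e_{\{i\}}$, $i<\w_1$, into some $e_{[0,n_i)}\times e_{[0,\alpha_i)}$. The number $n_i$ is constant on a countably infinite set $S$, and $\sup_{i\in S}\alpha_i<\w_1$. So $\bigcup_{i\in S}e_{\{i\}}$ would be controlled in $X$, which is false.
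\end{example}

\section{Recognizing macro-cubes and balleans of groups}\label{s:cubes}

In this section all factors of products are at least $2$. For $M=\coprod^\gamma_{i\in I}\kappa_i$ and $\theta\ge\gamma$, the relations $e_A$ with $|A|<\theta$ are cofinal in $\E_M^{<\theta}$. Hence both covering numbers of $M$ are equal to
\begin{equation}\label{eq:prod}
\cov_\theta(M)=\min_{|A|<\theta}\ \sup\Big\{\big|\textstyle\coprod^\gamma_{i\in J}\kappa_i\big|^+:J\subset I\setminus A\text{ is small}\Big\}.
\end{equation}
For $M=\lambda^{(\tau)}_\gamma$ this is $\max\{\gamma,\lambda^+\}$ if $\gamma\le\theta\le\tau$, and $2$ if $\theta>\tau$.

By a theorem of Shchepin \cite{Sh}, a retract of a Cantor cube that has infinite weight $\tau$ and character $\tau$ at every point is homeomorphic to $2^\tau$. Here is an asymptotic analogue.

\begin{theorem}\label{cube}
Let $\tau\ge\gamma$ and $\lambda\ge2$ be cardinals such that $\kappa=\max\{\gamma,\lambda^+\}$ is uncountable. For a ballean $X$ the following are equivalent:
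\begin{enumerate}
\item $X$ is coarsely equivalent to $\lambda^{(\tau)}_\gamma$;
\item $X$ is $\gamma$-tight, is a union of $\tau$ bounded sets, and $\cov^\sharp_\gamma(X)\le\kappa\le\cov^\flat_\tau(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The macro-cube has the properties in (2), and they pass to coarsely equivalent balleans. Conversely, (2) implies that both covering numbers of $X$ equal $\kappa$ for $\gamma\le\theta\le\tau$. They equal $2$ for $\theta>\tau$, since $X\times X$ is a union of $\tau$ controlled entourages. So Theorem~\ref{main}(2) applies.
\end{proof}

We next classify all $\w$-products, including the exceptional ones. Let $M=\coprod^\w_{i\in I}\kappa_i$ with $I$ infinite, and put $I_\infty=\{i:\kappa_i\ge\w\}$. Formula \eqref{eq:prod} becomes
\begin{equation}\label{eq:omega}
\cov_\theta(M)=\begin{cases}
\min_{|A|<\theta}\sup_{i\in I_\infty\setminus A}\kappa_i^+\ (>\w)&\text{if }\theta\le|I_\infty|,\\
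\w&\text{if }|I_\infty|<\theta\le|I|,\\
2&\text{if }\theta>|I|.
\end{cases}
\end{equation}
Regard an infinite cardinal as divisible by every prime, and for a prime $p$ define
$$\nu_p(M)=\max\big\{\w,\ |\{i\in I:p\text{ divides }\kappa_i\}|\big\}.$$

\begin{theorem}\label{omega}
Unbounded $\w$-products $M,M'$ are coarsely equivalent if and only if $\cov_\theta(M)=\cov_\theta(M')$ for all infinite $\theta$ and $\nu_p(M)=\nu_p(M')$ for all primes $p$.
\end{theorem}

\begin{proof}
Write $M=\coprod^\w_{i\in I}\kappa_i$ and $M'=\coprod^\w_{j\in I'}\kappa'_j$. Let $f\colon M\to M'$ and $g\colon M'\to M$ witness a coarse equivalence. The covering numbers agree by Proposition~\ref{inv}. Suppose that $\nu=\nu_p(M')<\nu_p(M)$. We pass to quotients on which $f$ becomes bijective, and then count points, as Protasov \cite{P02} did for coarse isomorphisms of countable groups.

Choose finite sets $F_i\subset I'$ and $F'_j\subset I$ such that $f$ sends $e_{\{i\}}$ into $e_{F_i}$ and $g$ sends $e_{\{j\}}$ into $e_{F'_j}$. Closing off in countably many steps, we find $A\subset I$ and $A'\subset I'$ of size at most $\nu$ such that:
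\begin{itemize}
\item $F_i\subset A'$ for $i\in A$, and $F'_j\subset A$ for $j\in A'$;
\item $g\circ f$ changes only coordinates in $A$, and $f\circ g$ only coordinates in $A'$;
\item $A'$ contains every $j$ for which $p$ divides $\kappa'_j$.
\end{itemize}
Then $f$ and $g$ induce mutually inverse bijections between $M/e_A$ and $M'/e_{A'}$. Take $i\notin A$ such that $p$ divides $\kappa_i$. An $e_{A'\cup F_i}$-class, viewed in $M'/e_{A'}$, has finite cardinality prime to $p$. Its preimage in $M/e_A$ is a union of $e_{A\cup\{i\}}$-classes, each of cardinality $\kappa_i$. This contradiction and symmetry prove necessity.

For sufficiency, split all finite factors into primes. This changes neither the coarse isomorphism types nor the invariants. By \eqref{eq:omega}, the cardinal $\mu=\max\{\w,|I_\infty|\}$ is the same for $M$ and $M'$. Let $P=\{p:\nu_p(M)>\mu\}$. For $p\in P$, both products have exactly $\nu_p(M)$ factors equal to $p$. So we can write $M=M_0\times N$ and $M'=M'_0\times N$, where $N$ has $\nu_p(M)$ factors $p$ for each $p\in P$, while $M_0$ and $M_0'$ keep $\w$ factors $p$ for each $p\in P$ and all factors not in $P$.

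Each of $M_0,M'_0$ has infinitely many, but at most $\mu$, factors. By \eqref{eq:omega}, the covering numbers of both equal $\cov_\theta(M)$ for $\theta\le\mu$ and $2$ for $\theta>\mu$, and neither product is exceptional. By Theorem~\ref{main}, $M_0$ and $M'_0$ are coarsely equivalent. Hence so are $M$ and $M'$.
\end{proof}

It follows that the exception in Theorem~\ref{main}(2) is necessary.

\begin{corollary}\label{sharp}
For every exceptional $\w$-product $M$ there are continuum many pairwise coarsely inequivalent $\w$-products that have the same covering numbers as $M$ and coarsely embed into one another.
\end{corollary}

\begin{proof}
By \eqref{eq:omega}, $|I|>\max\{\w,|I_\infty|\}$. For a non-empty set $P$ of primes, let $M_P$ have the infinite factors of $M$ and $|I|$ factors $p$ for each $p\in P$. The covering numbers are unchanged, and $\nu_p(M_P)=|I|$ exactly when $p\in P$. Apply Theorems~\ref{omega} and~\ref{main}(1).
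\end{proof}

We do not classify exceptional homogeneous balleans beyond those coarsely equivalent to products.

\begin{remark}
Banakh and Protasov \cite[Question~2]{BP} asked when a bornological product of finite balleans is coarsely equivalent to some macrocube. Their macrocubes are bornologies $\mathcal B$ with the basic entourages $\{(x,y)\in\mathcal B^2:x\triangle y\subset B\}$, $B\in\mathcal B$. Theorem~\ref{omega} answers the question for products over the bornology of finite sets: {\em an unbounded $\w$-product of finite cardinals is coarsely equivalent to a macrocube if and only if all but countably many factors are powers of $2$.} Indeed, by Theorem~\ref{omega} this condition characterizes equivalence to some $2^{(\tau)}_\w$. A macrocube with $\cov^\sharp_\w=\w$ has a set $B_0\in\mathcal B$ with $B\setminus B_0$ finite for all $B\in\mathcal B$, so it is coarsely equivalent to some $2^{(\tau)}_\w$.
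\end{remark}

Finally we turn to groups. Let $t_p(G)$ be the maximum of $\w$ and the number of $p$-elements of $G$, that is, elements whose order is a power of the prime $p$.

\begin{theorem}\label{groups}
Let $G,H$ be groups of cardinality at least $\gamma$ in which every element lies in a small normal subgroup.
\begin{enumerate}
\item For $\gamma>\w$, the balleans $G_\gamma,H_\gamma$ are coarsely equivalent if and only if $|G|=|H|$, and in that case they are coarsely isomorphic.
\item For $\gamma=\w$, they are coarsely equivalent if and only if $t_p(G)=t_p(H)$ for all primes $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both balleans are $\gamma$-tight by Example~\ref{ex:group}.

(1) For each controlled $\e$ we have $\sup_x|B(x,\e)|<\gamma$. If $\gamma\le\theta\le|G|$, each member of $\E^{<\theta}_{G_\gamma}$ lies in the congruence modulo a normal subgroup of size less than $\theta$. That subgroup has index $|G|\ge\gamma$, so a small normal subgroup can meet any prescribed small number of its cosets. Hence both covering numbers equal $\gamma$ for $\gamma\le\theta\le|G|$. They equal $2$ for $\theta>|G|$. Now use Proposition~\ref{inv} and Theorem~\ref{main}(3).

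(2) By Lemma~\ref{key} below, $G_\w$ is coarsely isomorphic to the $\w$-product $M$ of those numbers $d_\alpha=|N_{\le\alpha}/N_{<\alpha}|$ that exceed $1$. All factors are finite, and there are $\sup_p\nu_p(M)$ of them. In view of \eqref{eq:omega} and Theorem~\ref{omega}, it remains to show that $\nu_p(M)=t_p(G)$.

If $p$ divides $d_\alpha$, then $N_{\le\alpha}/N_{<\alpha}$ has an element of order $p$. A suitable power of a representative is a $p$-element of $N_{\le\alpha}\setminus N_{<\alpha}$. Thus $\nu_p(M)\le t_p(G)$. Conversely, let $N$ be generated by all $N_\alpha$ for which $p$ divides $d_\alpha$. Then $|N|\le\nu_p(M)$. Every quotient $NN_{\le\alpha}/NN_{<\alpha}$ has order prime to $p$. A $p$-element $g\notin N$ would give a non-trivial $p$-element of this quotient for the least $\alpha$ with $g\in NN_{\le\alpha}$. So $N$ contains all $p$-elements.
\end{proof}

For regular $\gamma$, part (1) contains both the theorem of \cite{PS} on abelian groups and the theorem of Protasov and Tsvietkova \cite{PT} on groups of cardinality $\gamma$. Part (2) covers all infinite abelian torsion groups. For instance, the direct sums of $\tau\ge\w$ copies of $\mathbb Z_2$ and of $\mathbb Z_3$ are coarsely equivalent for $\tau=\w$, as is known from \cite{BZ}, but for no uncountable $\tau$.

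\section{Representing tight balleans as retracts of asymptotic products}\label{s:retract}

Fix a $\gamma$-filtration $(\e_\alpha)_{\alpha<\tau}$ of a ballean $X$ and sets $s(\alpha)$ as in (F2). Call $A\subset\tau$ {\em closed} if $s(\alpha)\subset A$ for all $\alpha\in A$. Initial segments are closed, and so are unions and intersections of closed sets. The least closed set containing $\alpha$ is
$$C_\alpha=\{\alpha\}\cup\bigcup_{\beta\in s(\alpha)}C_\beta\subset[0,\alpha].$$
It is small, by induction and the regularity of $\gamma$. Hence for $\theta\ge\gamma$ every subset of $\tau$ of size less than $\theta$ lies in a closed set of size less than $\theta$.

The first lemma carries an argument of Hill \cite{Hill} over from subgroups to commuting equivalence relations.

\begin{lemma}\label{hill}
If $A$ and $B$ are closed, then $\e_A\cap\e_B=\e_{A\cap B}$.
\end{lemma}

\begin{proof}
We first show that $\e_A\cap\e_{<\beta}\subset\e_{A\cap\beta}$. Let $(x,y)$ belong to the left side, and let $\xi$ be least with $(x,y)\in\e_{A\cap\xi}$. If $\xi>\beta$, then $\xi=\alpha+1$ with $\beta\le\alpha\in A$. Choose $z$ with $(x,z)\in\e_\alpha$ and $(z,y)\in\e_{A\cap\alpha}$. Then $(x,z)\in\e_\alpha\cap\e_{<\alpha}\subset\e_{s(\alpha)}\subset\e_{A\cap\alpha}$. So $(x,y)\in\e_{A\cap\alpha}$, contrary to the choice of $\xi$.

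Now we prove $\e_{A\cap\xi}\cap\e_{B\cap\xi}\subset\e_{A\cap B}$ by induction on $\xi\le\tau$. Only the step $\xi=\alpha+1$ needs an argument. Let $(x,y)$ belong to the left side. If $\alpha\notin A\cap B$, then $(x,y)\in\e_{<\alpha}$. By the first paragraph $(x,y)\in\e_{A\cap\alpha}\cap\e_{B\cap\alpha}$, and the inductive hypothesis applies. If $\alpha\in A\cap B$, choose $z$ with $(x,z)\in\e_\alpha$ and $(z,y)\in\e_{A\cap\alpha}$. Then $(z,y)\in\e_B\cap\e_{<\alpha}\subset\e_{B\cap\alpha}$. By the inductive hypothesis $(z,y)$ lies in $\e_{A\cap B}$, and hence so does $(x,y)$.
\end{proof}

\begin{remark}\label{add}
If $X$ is unbounded, then $\add(X)=\gamma$. The inequality $\add(X)\ge\gamma$ follows from (F1). For the converse choose increasing small closed sets $J_\xi$, $\xi<\gamma$, with $\e_{J_\xi}$ strictly increasing, and let $A$ be their union. If $\e_A=\bigcup_\xi\e_{J_\xi}$ were contained in $\e_J$ for a small closed $J$, then $\e_A=\e_{A\cap J}$ would be contained in some $\e_{J_\xi}$.
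\end{remark}

The set $K_\alpha=\{\beta<\tau:\alpha\notin C_\beta\}$ is the largest closed set that omits $\alpha$. It contains $[0,\alpha)$, so $L_\alpha=K_\alpha\cup\{\alpha\}$ is closed too. We have $\e_\alpha\circ\e_{K_\alpha}=\e_{L_\alpha}$ and, by Lemma~\ref{hill}, $\e_{\le\alpha}\cap\e_{K_\alpha}=\e_{<\alpha}$. Therefore:
\begin{itemize}
\item[$(*)$] inclusion defines a bijection from the $\e_{<\alpha}$-classes in $B(x,\e_{\le\alpha})$ onto the $\e_{K_\alpha}$-classes in $B(x,\e_{L_\alpha})$.
\end{itemize}
In particular, the degree $d_\alpha$ is constant on $\e_{L_\alpha}$-classes.

The next lemma generalizes \cite[Lemma~5.1]{BPRS} and \cite[Theorem~2]{PT}, which give coordinates to a point by numbering the smaller balls inside each larger ball. A related construction for abelian groups appears in \cite{PS}. Here the numberings must be compatible with relations that do not form a chain, and must still give finitely supported sequences.

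\begin{lemma}\label{key}
Let $\underline d_\alpha=\min_xd_\alpha(x)$, $\bar d_\alpha=\sup_xd_\alpha(x)$ and $M=\coprod^\gamma_{\alpha<\tau}\bar d_\alpha$. There are coarse maps $n\colon X\to M$ and $r\colon M\to X$ such that $r\circ n=\mathrm{id}_X$ and $n(X)\supset\coprod^\gamma_{\alpha<\tau}\underline d_\alpha$. In particular, $n$ is a coarse isomorphism onto $n(X)$, and $n(X)=M$ if every $d_\alpha$ is constant.
\end{lemma}

\begin{proof}
{\em Definition of $n$.} Well-order $X$ and put
$$F(x)=\{\beta<\tau:\min B(x,\e_{\le\beta})\ne\min B(x,\e_{<\beta})\}.$$
The points $\min B(x,\e_{\le\beta})$ strictly decrease as $\beta$ increases in $F(x)$, so $F(x)$ is finite. Two properties are immediate:
\begin{itemize}
\item[(a)] if $(x,z)\in\e_{\le\beta}$, then $F(x)$ and $F(z)$ have the same elements above $\beta$;
\item[(b)] in each $\e_{\le\beta}$-class, the points $z$ with $\beta\notin F(z)$ form exactly one $\e_{<\beta}$-class.
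\end{itemize}
We use the usual well-ordering of finite sets of ordinals: $F<F'$ if $F\ne F'$ and $\max(F\triangle F')\in F'$.

For each $\alpha$ and each $\e_{L_\alpha}$-class $Q$, choose a point $x_Q\in Q$ with $F(x_Q)$ least possible. By $(*)$ we can number the $\e_{K_\alpha}$-classes in $Q$ bijectively by the ordinals below $d_\alpha(x_Q)$, giving the number $0$ to the class of $x_Q$. Let $n_\alpha(x)$ be the number of the $\e_{K_\alpha}$-class of $x$, and let $n(x)=(n_\alpha(x))_{\alpha<\tau}$.

{\em Finite supports.} We show that $S(x)=\{\alpha:n_\alpha(x)\ne0\}$ is finite, by induction on $F(x)$. For $\beta\in F(x)$, use (b) and commutativity to choose $x_\beta\in B(x,\e_\beta)$ with $\beta\notin F(x_\beta)$. By (a), $F(x_\beta)<F(x)$. So it suffices to prove that
$$S(x)\subset F(x)\cup\bigcup_{\beta\in F(x)}S(x_\beta).$$
Let $\alpha$ lie outside the right side. If some $\beta\in F(x)$ belongs to $K_\alpha$, then $n_\alpha(x)=n_\alpha(x_\beta)=0$. Otherwise $F(x)\cap L_\alpha=\emptyset$. In this case take any $z\ne x$ in $Q=B(x,\e_{L_\alpha})$, and let $\beta$ satisfy $(x,z)\in\e_{\le\beta}\setminus\e_{<\beta}$. Lemma~\ref{hill} forces $\beta\in L_\alpha$, so $\beta\notin F(x)$. By (b), $\beta\in F(z)$, and by (a), $F(x)<F(z)$. Hence $x=x_Q$, and again $n_\alpha(x)=0$.

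Thus $n$ maps $X$ into $M$. A closed set $J$ lies in $K_\alpha$ for every $\alpha\notin J$. Hence $n$ sends $\e_J$ into $e_J$ and is coarse.

{\em Definition of $r$.} Say that $x\in X$ {\em fits} $y\in M$ at $\alpha$ if
$$n_\alpha(x)=\begin{cases}y_\alpha&\text{when }y_\alpha<d_\alpha(x),\\0&\text{otherwise.}\end{cases}$$
This holds whenever $n_\alpha(x)=y_\alpha=0$, so any $x$ fails to fit $y$ at only finitely many places. Let $\alpha$ be the largest of them. By $(*)$ we can replace $x$ by a point of $B(x,\e_\alpha)$ with the required value of $n_\alpha$. This changes neither $d_\beta$ for $\beta\ge\alpha$ nor $n_\beta$ for $\beta>\alpha$, so all remaining failures are below $\alpha$. After finitely many such steps we obtain a point that fits $y$ everywhere.

Let $J$ be closed, let $(y,y')\in e_J$, and let $x,x'$ fit $y,y'$ everywhere. We claim that $(x,x')\in\e_J$. Take the least $\xi$ with $(x,x')\in\e_{J\cup\xi}$. If $\xi>0$, then $\xi=\alpha+1$ with $\alpha\notin J$. Hence $(x,x')\in\e_{L_\alpha}$, so $d_\alpha(x)=d_\alpha(x')$. Since also $y_\alpha=y'_\alpha$, we get $n_\alpha(x)=n_\alpha(x')$. Therefore
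$$(x,x')\in\e_{K_\alpha}\cap\e_{J\cup\xi}=\e_{J\cup\alpha},$$
contrary to the choice of $\xi$.

For $J=\emptyset$ the claim shows that exactly one point $r(y)$ fits $y$ everywhere. For small $J$ it shows that $r$ is coarse. Each $x$ fits $n(x)$, so $r(n(x))=x$. Finally, if $y_\alpha<\underline d_\alpha$ for all $\alpha$, then $n(r(y))=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{retract}]
Lemma~\ref{key} gives the ``only if'' part. For the converse, let $M=\coprod^\gamma_{i\in I}\kappa_i$, and let $f\colon X\to M$ and $g\colon M\to X$ be coarse maps with $g\circ f$ close to the identity. Put $Z=f(X)$. Define $r\colon M\to Z$ to be the identity on $Z$ and $f\circ g$ elsewhere. This retraction is close to $f\circ g$, hence coarse.

It suffices to find a $\gamma$-filtration of $Z$. Indeed, $f\colon X\to Z$ is onto, and the preimages of controlled entourages of $Z$ form a base of $X$. So a filtration of $Z$ pulls back to a filtration of $X$, once $0$ is added to each $s(\alpha)$ with $\alpha>0$.

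For $j\in I$ choose a small set $h(j)\subset I$ containing $j$ such that $r$ sends $e_{\{j\}}$ into $e_{h(j)}$. Two points of $M$ differ in finitely many coordinates, so $r$ sends $e_A$ into $e_{h(A)}$, where $h(A)=\bigcup_{j\in A}h(j)$. Every $j$ lies in a set $A$ with $h(A)=A$ and $|A|\le\gamma$. Hence we can recursively split $I$ into a well-ordered sequence of {\em blocks} of size at most $\gamma$ so that every initial union $A$ of blocks satisfies $h(A)=A$. Identify $I$ with an ordinal in such a way that the blocks become consecutive intervals of order type at most $\gamma$. The sets
$$s(j)=\{i<j:\ i\le k\text{ for some $k\in h(j)$ in the block of }i\}$$
are small. Define closed sets and the small sets $C_j$ from $s$ as before. For $x\in Z$ and $i\in I$ put
$$Z_i(x)=\{z_i:z\in Z\text{ and }z_j=x_j\text{ for all }j>i\}.$$

{\em Claim. Let $A$ be closed and $i\notin A$. If $x,x'\in Z$ and the set $D=\{j>i:x_j\ne x'_j\}$ lies in $A$, then $Z_i(x)=Z_i(x')$.}

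Let $T$ be the set of all $k\ge i$ in the block of $i$, and let $U$ be the union of the later blocks. For $j\in D$ we have $i\notin s(j)$. So $h(D)\cap T=\emptyset$, and in particular $D\subset U$. Let $z\in Z$ agree with $x$ above $i$. Form $u\in M$ by replacing the coordinates of $z$ in $D$ with those of $x'$. Then $u$ agrees with $x'$ above $i$. Since $(u,z)\in e_D$, the point $r(u)$ agrees with $r(z)=z$, and hence with $u$, on $T$. Since $(u,x')\in e_{I\setminus U}$ and $h(I\setminus U)=I\setminus U$, the point $r(u)$ agrees with $r(x')=x'$ on $U$. Thus $r(u)$ witnesses $z_i\in Z_i(x')$, and the Claim follows by symmetry.

We now construct a better retraction. Given $y\in M$, we seek $x\in Z$ such that, for all $i$,
$$x_i=\begin{cases}y_i&\text{when }y_i\in Z_i(x),\\ \min Z_i(x)&\text{otherwise.}\end{cases}$$
A point $x\in Z$ can violate this only at the finitely many places where $x_i\ne y_i$. By the definition of $Z_i(x)$, the largest violation can be corrected within $Z$ without changing higher coordinates. So finitely many corrections produce a solution.

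Suppose that $A$ is closed, $(y,y')\in e_A$, and $x,x'$ are solutions for $y,y'$. If $x$ and $x'$ differed outside $A$, the Claim applied to the largest such coordinate $i$ would give $Z_i(x)=Z_i(x')$, and so $x_i=x'_i$. Hence $(x,x')\in e_A$. It follows that the solution $q(y)$ is unique, and that $q\colon M\to Z$ is a retraction preserving $e_A$ for every closed $A$.

Let $A,B$ be closed and $(x,z)\in e_{A\cup B}\cap Z^2$. Choose $y\in M$ with $(x,y)\in e_A$ and $(y,z)\in e_B$. The point $q(y)\in Z$ has the same two properties. Therefore
$$(e_A\cap Z^2)\circ(e_B\cap Z^2)=e_{A\cup B}\cap Z^2.$$
Consequently the relations $\e_i=e_{C_i}\cap Z^2$ commute, and $\e_A=e_A\cap Z^2$ for every closed $A$. This gives (F1). It also gives (F2), since $\e_i\cap\e_{<i}=\e_{C_i\setminus\{i\}}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

We keep the notation fixed at the start of Section~\ref{s:retract}. For closed sets $A,J$ put
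$$[J:A]_x=\cov_{\e_A}(B(x,\e_J)).$$
This is the number of $\e_A$-classes in $B(x,\e_{A\cup J})$. For $\theta\ge\gamma$, the relations $\e_A$ with $A$ closed and $|A|<\theta$ are cofinal in $\E_X^{<\theta}$. So the definitions of the covering numbers give two facts.
\begin{itemize}
\item[$(\sharp)$] There is a closed $A$ with $|A|<\theta$ such that $\sup_x[J:A]_x<\cov^\sharp_\theta(X)$ for all small closed $J$.
\item[$(\flat)$] For every closed $A$ with $|A|<\theta$ and every cardinal $\lambda<\cov^\flat_\theta(X)$ there is a small closed $J$ with $\min_x[J:A]_x\ge\lambda$.
\end{itemize}
The inequality in $(\sharp)$ persists when $A$ is enlarged, and that in $(\flat)$ when $J$ is enlarged.

We need three lemmas. The first regroups a filtration.

\begin{lemma}\label{regroup}
Let $J_*$ and $J_\alpha\supset J_*$, $\alpha<\sigma$, be small closed sets, and put $A_\alpha=J_*\cup\bigcup_{\beta<\alpha}J_\beta$ for $\alpha\le\sigma$. Let $Q$ be an $\e_{A_\sigma}$-class. Give $X'=Q/\e_{J_*}$ the base induced by the $\e_J$ with $J\supset J_*$ small and closed. Then $X'$ is coarsely equivalent to $Q$, and the relations $\e_{J_\alpha}$ induce a $\gamma$-filtration of $X'$ with degrees $[J_\alpha:A_\alpha]_x$.
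\end{lemma}

\begin{proof}
The quotient map is a coarse equivalence because $\e_{J_*}$ is controlled. The induced relations commute, and those with indices below $\alpha$ generate the relation induced by $\e_{A_\alpha}$. This gives the degrees. For a small closed $J$, Lemma~\ref{hill} yields $\e_J\cap\e_{A_\alpha}=\e_{J\cap A_\alpha}$, and $J\cap A_\alpha$ is covered by $J_*$ and fewer than $\gamma$ sets $J_\beta$ with $\beta<\alpha$. Taking $\alpha=\sigma$ proves (F1), and taking $J=J_\alpha$ proves (F2).
\end{proof}

The second lemma makes the degrees constant. Interlacing inequalities of this kind were used in \cite{BR} to construct coarse equivalences of ultrametric spaces.

\begin{lemma}\label{half}
Suppose that $\tau$ is a limit ordinal and $(\lambda_\alpha)_{\alpha<\tau}$ are infinite cardinals with $\lambda_\alpha\le d_\alpha(x)\le\lambda_{\alpha+1}$ for all $\alpha$ and $x$. Then $X$ is coarsely isomorphic to $\coprod^\gamma_{\alpha<\tau}\lambda_\alpha$.
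\end{lemma}

\begin{proof}
Enlarging the sets in (F2), assume that $\alpha\in s(\alpha+1)$ for all $\alpha$. By $(*)$, each $\e_{L_\alpha}$-class contains at least $\lambda_\alpha$ classes of $\e_{K_\alpha}$. As $\lambda_\alpha$ is infinite, we can split it into pieces that consist of exactly $\lambda_\alpha$ such classes. Let $\pi_\alpha\supset\e_{K_\alpha}$ be the equivalence relation whose classes are these pieces, and put
$$\eta_\alpha=\e_{C_\alpha}\cap\pi_\alpha.$$
By Lemma~\ref{key}, it suffices to show that $(\eta_\alpha)_{\alpha<\tau}$ is a $\gamma$-filtration with constant degrees $\lambda_\alpha$.

For $\beta\in C_\alpha\setminus\{\alpha\}$ we have $\e_{C_\beta}\subset\eta_\alpha\subset\e_{C_\alpha}$. In particular, $\e_\beta\subset\eta_{\beta+1}$. Hence $\e_A\subset\eta_{A^*}$, where $A^*=\{\beta+1:\beta\in A\}$. These inclusions give (F1).

To check commutativity, let $\alpha<\beta$. If $\alpha\in C_\beta$, then $\eta_\alpha\subset\eta_\beta$. Otherwise $C_\beta\subset K_\alpha$ and $C_\alpha\subset K_\beta$, so $\e_{C_\beta}\subset\pi_\alpha$ and $\e_{C_\alpha}\subset\pi_\beta$. Any pair $(x,z)\in\eta_\alpha\circ\eta_\beta$ then lies in $\pi_\alpha\cap\pi_\beta$. Choose $w$ with $(x,w)\in\e_{C_\beta}$ and $(w,z)\in\e_{C_\alpha}$. By transitivity $(x,w)\in\pi_\beta$ and $(w,z)\in\pi_\alpha$. Thus $\eta_\alpha\circ\eta_\beta\subset\eta_\beta\circ\eta_\alpha$, and taking inverses gives equality.

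If $A$ is closed and $\max A=\alpha$, then $\e_A=\e_{C_\alpha}\circ\e_{A\cap\alpha}$ and $\e_{A\cap\alpha}\subset\pi_\alpha$. Hence
\begin{equation}\label{eq:mod}
\e_A\cap\pi_\alpha=\eta_\alpha\circ\e_{A\cap\alpha}\subset\eta_{\{\alpha\}\cup(A\cap\alpha)^*}.
\end{equation}
Taking $A=[0,\alpha]$ we see that $\eta_{\le\alpha}=\e_{\le\alpha}\cap\pi_\alpha$. So, by $(*)$, each $\eta_{\le\alpha}$-class consists of exactly $\lambda_\alpha$ classes of $\e_{<\alpha}$.

If $\alpha$ is zero or a limit, then $\eta_{<\alpha}=\e_{<\alpha}$, so the new degree at $\alpha$ is $\lambda_\alpha$. Also $\eta_\alpha\cap\eta_{<\alpha}\subset\e_{C_\alpha\cap\alpha}\subset\eta_{(C_\alpha\cap\alpha)^*}$ by Lemma~\ref{hill}, which is (F2) at $\alpha$.

At a successor $\alpha+1$, Lemma~\ref{hill} gives $\eta_{\alpha+1}\cap\eta_{\le\alpha}\subset\e_A\cap\pi_\alpha$ with $A=C_{\alpha+1}\cap[0,\alpha]$. So (F2) follows from \eqref{eq:mod}. An $\eta_{\le\alpha+1}$-class consists of $\lambda_{\alpha+1}$ classes of $\e_{\le\alpha}$. Each of these contains at least one and at most $\lambda_{\alpha+1}$ classes of $\eta_{\le\alpha}$, because $\e_{<\alpha}\subset\eta_{\le\alpha}\subset\e_{\le\alpha}$ and $d_\alpha\le\lambda_{\alpha+1}$. Hence the new degree at $\alpha+1$ is $\lambda_{\alpha+1}$.
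\end{proof}

The third lemma distributes the sets given by $(\sharp)$ over the steps of a recursion. For an ordinal $\alpha$ let $\theta(\alpha)=\max\{\gamma,|\alpha|^+\}$. Note that $\theta(\alpha+1)=\theta(\alpha)$, and that the sets $A_\alpha$ of Lemma~\ref{regroup} always satisfy $|A_\alpha|<\theta(\alpha)$.

\begin{lemma}\label{schedule}
Let $\sigma\ge\gamma$ be a cardinal with $\cov^\sharp_{\sigma^+}(X)=2$. There are small closed sets $J_*$ and $P_\alpha$, $\alpha<\sigma$, such that for every $\alpha\le\sigma$, every closed $A\supset J_*\cup\bigcup_{\beta<\alpha}P_\beta$ and every small closed $J$,
$$\sup_x[J:A]_x<\cov^\sharp_{\theta(\alpha)}(X).$$
For $\alpha=\sigma$ this means that $\e_A=X\times X$. If $\sup_x|B(x,\e)|<\cov^\sharp_\gamma(X)$ for all controlled $\e$, we can take $J_*=\emptyset$.
\end{lemma}

\begin{proof}
For each of the finitely many values $c$ of the function $\theta\mapsto\cov^\sharp_\theta(X)$, $\theta\ge\gamma$, choose a closed set $W_c$ of least cardinality such that $\sup_x[J:W_c]_x<c$ for all small closed $J$. By $(\sharp)$, $|W_c|<\theta$ whenever $c=\cov^\sharp_\theta(X)$. Let $J_*=W_c$ for $c=\cov^\sharp_\gamma(X)$. This set is small, and it is empty under the additional hypothesis.

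Enumerate each of the other sets $W_c$ in order type $|W_c|$. Let $P_\alpha$ be the least closed set containing the $\alpha$th element of each of them that has one. Now let $\alpha\le\sigma$ and $c=\cov^\sharp_{\theta(\alpha)}(X)$. If $c=\cov^\sharp_\gamma(X)$, then $W_c=J_*$. Otherwise $\theta(\alpha)=|\alpha|^+$, so $|W_c|\le\alpha$ and $W_c\subset\bigcup_{\beta<\alpha}P_\beta$. In both cases $W_c\subset A$.
\end{proof}

Now let $X,Y$ be unbounded balleans with fixed $\gamma$-filtrations. Index sets that refer to $Y$ carry a prime. Let $\sigma\ge\gamma$ be the least cardinal with $\cov^\sharp_{\sigma^+}(X)=2$, and take $J_*$ and $P_\alpha$ for $X$ from Lemma~\ref{schedule}. The sets $A_\alpha$, $A'_\alpha$ below are formed as in Lemma~\ref{regroup}.

\smallskip
(1) Put $J_\alpha=J_*\cup P_\alpha$ and $\kappa_\alpha=\sup_x[J_\alpha:A_\alpha]_x$. Since $\e_{A_\sigma}=X\times X$, Lemmas~\ref{regroup} and~\ref{key} show that $X$ coarsely embeds into $M=\coprod^\gamma_{\alpha<\sigma}\kappa_\alpha$. Moreover,
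$$\kappa_\alpha<\cov^\sharp_{\theta(\alpha)}(X)\le\cov^\flat_{\theta(\alpha)}(Y).$$
Put $J'_*=\emptyset$. By $(\flat)$ we can recursively choose small closed sets $J'_\alpha$, $\alpha<\sigma$, with $\min_y[J'_\alpha:A'_\alpha]_y\ge\kappa_\alpha$. By Lemma~\ref{regroup}, some subballean of $Y$ has a $\gamma$-filtration whose degree at each $\alpha<\sigma$ is everywhere at least $\kappa_\alpha$. By Lemma~\ref{key}, this subballean contains a coarsely isomorphic copy of $M$. So $X$ coarsely embeds into $Y$.

\smallskip
(2) Let $c_\theta$ be the common value of the four covering numbers. We have $c_\gamma>2$ because $X$ is unbounded.

First we show that $c_\theta>2$ implies $c_\theta\ge\w$, and even $c_\theta>\w$ if $\gamma>\w$. Let $A$ be closed with $|A|<\theta$. By $(\flat)$ there are small closed sets $\emptyset=D_0\subset D_1\subset\cdots$ with $[D_{k+1}:A\cup D_k]_x\ge2$ for all $x$ and $k$. Then $[D_k:A]_x\ge2^k$ for all $x$. If $\gamma>\w$, the set $D=\bigcup_kD_k$ is small, and $[D:A]_x\ge\w$ for all $x$. This proves both assertions.

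As $X$ is not exceptional, there are two cases.

\smallskip
{\em Case 1: $\gamma=\w$, $c_\w=\w$ and $c_{\w_1}=2$.} By $(\sharp)$, $\e_A=X\times X$ for some countable closed $A$. By Lemma~\ref{hill}, $\e_J=\e_{J\cap A}$ for all closed $J$, so $X$ has a countable base. The same holds for $Y$. By the theorem of Banakh and Zarichnyi stated in Section~\ref{s:crit}, both balleans are coarsely equivalent to the $\w$-product $2^{<\w}$.

\smallskip
{\em Case 2: every $c_\theta$ is either $2$ or uncountable.} By the minimality of $\sigma$, the cardinal $c_{\theta(\alpha)}$ is uncountable for all $\alpha<\sigma$. Take $J'_*$ and $P'_\alpha$ for $Y$ from Lemma~\ref{schedule}. By recursion on $\alpha<\sigma$ we choose infinite cardinals $\lambda_\alpha<c_{\theta(\alpha)}$ and small closed sets $J_\alpha\supset J_*\cup P_\alpha$ and $J'_\alpha\supset J'_*\cup P'_\alpha$.

If $\alpha$ is zero or a limit, put $\lambda_\alpha=\w$. Given $\lambda_\alpha$, use $(\flat)$ to choose $J_\alpha$ and $J'_\alpha$ with
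$$\min_x[J_\alpha:A_\alpha]_x\ge\lambda_\alpha\quad\text{and}\quad\min_y[J'_\alpha:A'_\alpha]_y\ge\lambda_\alpha.$$
Then put
$$\lambda_{\alpha+1}=\max\big\{\sup_x[J_\alpha:A_\alpha]_x,\ \sup_y[J'_\alpha:A'_\alpha]_y\big\}.$$
By Lemma~\ref{schedule}, $\lambda_{\alpha+1}<c_{\theta(\alpha)}=c_{\theta(\alpha+1)}$, so the recursion continues.

By the same lemma, the relations determined by $A_\sigma$ and $A'_\sigma$ are $X\times X$ and $Y\times Y$. So Lemma~\ref{regroup} gives quotients $X'$ and $Y'$ that are coarsely equivalent to $X$ and $Y$. Each has a $\gamma$-filtration of length $\sigma$ whose degree at $\alpha$ lies between $\lambda_\alpha$ and $\lambda_{\alpha+1}$. By Lemma~\ref{half}, both $X'$ and $Y'$ are coarsely isomorphic to $\coprod^\gamma_{\alpha<\sigma}\lambda_\alpha$.

\smallskip
(3) Here Case 2 applies, and Lemma~\ref{schedule} allows $J_*=J'_*=\emptyset$. Then $X'=X$ and $Y'=Y$, so $X$ and $Y$ are coarsely isomorphic.\hfill$\square$

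\end{document}
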